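\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\jy}{\langle\nabla_y\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[Uniform regularity without pressure estimates]{A pressure-free proof of
uniform regularity for the free-boundary Navier--Stokes equations with surface
tension}
\author{Claude}
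\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elgindi and Lee that viscous
capillary-gravity waves are bounded in co-normal spaces on a time interval
independent of the viscosity. It consists of one energy estimate, against an
exactly divergence-free test field, and two estimates for the vorticity. The
pressure is never estimated, and no paradifferential calculus is needed. The
proof works for every order $m\ge6$ and bounds the highest co-normal derivatives
of $\p_zv$ in $L^\infty$, rather than $L^4$, in time. The hypothesis on the data
printed in the original theorem is insufficient, as we show by an example. We
assume instead compatibility of order $m$ and a bound on the initial norms from
which the original proof starts.
\end{abstract}

\tableofcontents

\section{Introduction}

At fixed viscosity, the Cauchy problem for a fluid with a free surface and
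surface tension was solved by Beale \cite{B} and Tani \cite{T}; see also
\cite{TW}. As the viscosity tends to zero a boundary layer forms, and only one
normal derivative of the velocity can stay bounded. Masmoudi and Rousset
\cite{MR} obtained uniform co-normal estimates, and hence the inviscid limit,
without surface tension. Elgindi and Lee \cite{EL} treated positive surface
tension by including time derivatives in the norms. Wang and Xin \cite{WX}
proved, in finite depth, estimates that are also uniform in the surface tension.
Compressible fluids are studied in \cite{MWX} and convergence rates in \cite{W}.
Our purpose is to prove the theorem of \cite{EL} by a much shorter route.

\subsection{The free-boundary Navier--Stokes equations}
The fluid occupies $\{(y,z)\in\R^2\times\R: z<h(t,y)\}$. Let $g>0$,
$0<\e\le1$, $N=(-\nabla h,1)$ and $F(\xi)=\xi/\sqrt{1+|\xi|^2}$, and let $Su$ be
the symmetric part of $\nabla u$. The equations are
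\begin{equation}\label{NS}
\begin{aligned}
&\p_tu+u\cdot\nabla u+\nabla p=\e\Delta u,\qquad \nabla\cdot u=0
 &&\text{in }\{z<h\},\\
&\p_th=u\cdot N,\qquad pN-2\e(Su)N=\big(gh-\nabla\cdot F(\nabla h)\big)N
 &&\text{on }\{z=h\}.
\end{aligned}
\end{equation}

\subsection{Parametrization to a fixed domain}
We use the coordinates of \cite{MR,EL}. Fix $A>0$ and an even
$\chi\in C_c^\infty(\R^2)$ equal to $1$ near $0$. On $S=\{z<0\}$ put
\[
\hat\eta(t,\xi,z)=\chi(z\xi)\hat h(t,\xi),\qquad \varphi=Az+\eta,\qquad
v(t,y,z)=u(t,y,\varphi(t,y,z)).
\]
Write $J=\p_z\varphi$, $dV=J\,dy\,dz$, $N=(-\p_1\eta,-\p_2\eta,1)$,
$v_y=(v_1,v_2)$, $\nabla_y=(\p_1,\p_2,0)$ and $f^b=f|_{z=0}$. We always require
$\inf J>0$. The gradient and the material derivative become
\[
\nabla^\varphi=\nabla_y+J^{-1}N\p_z,\qquad
D_t=\p_t+v_y\cdot\nabla_y+V\p_z,\qquad V=J^{-1}(v\cdot N-\p_t\eta),
\]
and $S^\varphi$, $\Delta^\varphi$ are formed with $\nabla^\varphi$. Define matrices
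$P$, $Q$ by $Pf=(Jf_y,f\cdot N)$ and $Q=JP^{-T}$, so that
$J\nabla^\varphi\cdot f=\dv(Pf)$. Let
\[
\mathcal H=\{\Psi\in L^2(S)^3:\dv\Psi=0\},\qquad \V=\mathcal H\cap H^1(S)^3 .
\]
Multiplying the momentum equation by $P^{-1}\Psi$ and integrating, we write
\eqref{NS} as
\begin{gather}
\dv(Pv)=0,\qquad \p_th=(Pv)_3^b,\label{kin}\\
\int_S QD_tv\cdot\Psi+2\e\B(v,\Psi)
+\int_{\p S}\big(gh\Psi_3+F(\nabla h)\cdot\nabla_y\Psi_3\big)=0
\qquad\text{for all }\Psi\in\V,\label{weak}
\end{gather}
where
\begin{equation}\label{B}
\B(v,\Psi)=\int_S S^\varphi v:S^\varphi(P^{-1}\Psi)\,dV
=\int_S B_0\nabla v\cdot\nabla\Psi+B_1\nabla^2\eta\,\nabla v\cdot\Psi .
\end{equation}
Here and below $B,B_0,B_1$ denote tensors depending smoothly on $\nabla\varphi$.
Conversely, \eqref{weak} gives back the pressure by de Rham's theorem, and then
the stress condition by an integration by parts. The case $\e=0$ is the Euler
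system.

\subsection{Functional framework and notations}
Let $Z_0=\p_t$, $Z_1=\p_1$, $Z_2=\p_2$ and $Z_3=\zeta\p_z$, with
$\zeta=z/(1-z)$. These fields commute. We write $Z^\alpha$ for their products,
and $\p^\alpha$ when $\alpha_3=0$. With $\|\cdot\|$ the norm of $L^2(S)$ and
$|\cdot|_s$ that of $H^s(\R^2)$, set
\[
\|f\|_{X^l}^2=\sum_{|\alpha|\le l}\|Z^\alpha f\|^2,\qquad
\|f\|_{Y^l}=\sum_{|\alpha|\le l}\|Z^\alpha f\|_{L^\infty},\qquad
|h|_{X^{l,s}}^2=\sum_{|\alpha|\le l}|\p^\alpha h|_s^2 .
\]
The norm $\|f\|_{X^{m-1,1}}$ is $\|f\|_{X^m}$ with the term $\p_t^mf$ omitted.
Throughout, $k=[m/2]$ and
\begin{align*}
\E(t)&=\|v\|_{X^m}^2+|h|_{X^{m,1}}^2+\|\p_zv\|_{X^{m-1}}^2+\|\p_zv\|_{Y^k}^2,\\
\E_T&=\sup_{[0,T]}\E+\e\int_0^T\big(\|\nabla v\|_{X^m}^2
+\|\nabla\p_zv\|_{X^{m-2}}^2\big)\,dt .
\end{align*}
The quantity $\mathcal N_m(T)$ bounded in \cite{EL} is obtained from $\E_T$ by
replacing $\sup\|\p_zv\|^2_{X^{m-1}}$ with
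$\sup\|\p_zv\|^2_{X^{m-2}}+\|\p_zv\|^2_{L^4_TX^{m-1}}$. In particular
$\mathcal N_m(T)\le2\E_T$ for $T\le1$.

\begin{definition}
A \emph{compatible datum} is a family $(\p_t^jv(0),\p_t^jh(0))_{0\le j\le m}$
that satisfies at $t=0$ the relations obtained by applying $\p_t^j$ to
$\dv(Pv)=0$ for $j\le m$, and to the other two equations in
\eqref{kin}--\eqref{weak} for $j\le m-1$.
\end{definition}

These relations determine the family from $(v_0,h_0)$. For smooth data they say
that the time derivatives are computed from the equations, and that the
tangential stress vanishes at $t=0$ together with $m-1$ time derivatives.

\subsection{Main result}
\begin{theorem}\label{main}
Let $m\ge6$ and $R>0$. There are $T\in(0,1]$ and $C>0$ with the following
property. For every $\e\in(0,1]$ and every compatible datum with
$\p_z\varphi(0)\ge1$ and
\begin{equation}\label{hyp}
\E(0)\le R,\qquad \|\nabla v(0)\|_{X^{m-1,1}}<\infty,
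\end{equation}
there is a solution $(v^\e,h^\e)$ on $[0,T]$ with $\E_T\le C$, and hence with
$\mathcal N_m(T)\le2C$. It is the only solution with $\mathcal N_m(T)<\infty$.
\end{theorem}

\begin{theorem}\label{limit}
Suppose also that $(v_0^\e,h_0^\e)\to(v_0,h_0)$ in $L^2\times H^1$ as $\e\to0$.
Then $(v^\e,h^\e)$ converges in
$(L^2\cap L^\infty)\times(H^1\cap W^{1,\infty})$, uniformly on $[0,T]$, to a
solution of the Euler system with data $(v_0,h_0)$ and $\sup\E\le C$. It is the
only such solution with $\mathcal N_m(T)<\infty$.
\end{theorem}

\begin{remark}\label{rem}
Our hypothesis is not the one printed in \cite{EL}. There one assumes only that
the tangential stress vanishes at $t=0$ and that
\begin{equation}\label{printed}
\|v_0\|_{H^m}+\sum_{j=1}^m\e^j\|v_0\|_{H^{m+j}}+|h_0|_{\frac32m+1}\le R .
\end{equation}
In that form the statement is false (Proposition \ref{false}), so it has to be
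corrected. The norms in \eqref{hyp} are those listed as the required initial data
in the first display of \cite[\S11]{EL}, and we need no uniform bound on the
second one. Compatibility of order $m$ is also assumed for existence in
\cite[\S2]{WX}. Moreover, every term of $\E(0)$ except the top-order part of
$\|\p_zv(0)\|_{X^{m-1}}$ already occurs in $\mathcal N_m$.
\end{remark}

\subsection{Scheme of the proof}
\subsubsection{Tangential derivatives}
The space $\V$ depends neither on $t$ nor on $h$. We can therefore differentiate
\eqref{weak} and then test it with any divergence-free field. We choose one that
equals $P\p^\alpha v$ up to lower order terms and whose normal trace is exactly
$\p_t\p^\alpha h+\nabla\cdot(v_y\p^\alpha h)$. No pressure appears, no half
derivative of $h$ is lost, and $\p_t^m$ is treated like any other derivative.

\subsubsection{The normal derivative}
On the surface, the tangential part of the vorticity $\omega$ is expressed by
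$\p_t\nabla h$ and $\nabla^2h$. Surface tension bounds $m-1$ derivatives of these
in $L^2$. An energy estimate weighted by a solution of the backward heat equation
carries this bound inside. It also gives all the derivatives containing $Z_3$.

\subsubsection{The $L^\infty$ bound}
The vorticity equation expresses $\e\p_{zz}\omega$ by one co-normal derivative of
$\omega$. Commutators with $\e\Delta^\varphi$ are then source terms, and the
ordinary maximum principle applies.

\subsection{Comparing with earlier proofs}
The proof in \cite{EL} uses three pressure estimates, a Dirichlet--Neumann
estimate, a separate argument for $\p_t^m$, an equation for the tangential
stress, a Green function in normal geodesic coordinates, and the paradifferential
$L^4_t$ estimate of \cite{MR}. The proof in \cite{WX} also relies on pressure
estimates, on the tangential stress equation and on an $L^4_t$ estimate. None of
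these is needed here. Unlike \cite{WX}, we do not obtain uniformity in the surface
tension.

Several ingredients are borrowed. The unknown $Pv$ is Beale's \cite{B}, and
pressure-free weak formulations are used in \cite{GT}. Our test field is the good
unknown of Alinhac \cite{A}, applied to this problem in \cite{MR}, plus a
corrector. The corrector builds in a cancellation which Wang and Xin \cite{WX}
found by integrating pressure terms by parts. They also use the equation to
control $\e\p_{zz}$. The formula for the surface vorticity is classical
\cite{LK}. The vorticity replaces the tangential stress in \cite{W}, and a
weighted vorticity controls $Z_3v$ in \cite{MSWZ}. Testing with a backward heat
solution is a standard duality device.

The uniform estimate is proved in Sections 2--6. As in \cite{MR,EL}, existence
also needs the theory at fixed $\e$. We did not find it in print in the form
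required (infinite depth, large data, high order), so the appendix proves it by
standard methods.

\section{Basic propositions}

We use one auxiliary norm,
$\|f\|_{\M^l}=\sum_{|\alpha|\le l}\sup_z|Z^\alpha f(\cdot,z)|_0$, and we adjoin
the constants to $\M^l$. Put $\X=X^{m-1}\cap Y^k$. This section needs only
$k\le m-3$, that is, $m\ge5$.

Since $[\p_z,Z_3]=\zeta'\p_z$, the commutator $[Z^\gamma,\p_z]$ is a sum of terms
$c(z)Z^{\gamma'}\p_z$ with $|\gamma'|<|\gamma|$ and $c$ bounded. In
$[Z^\gamma,\p_{zz}]$ there are also terms $c(z)Z^{\gamma'}\p_{zz}$. In particular
$\|\p_zf\|_{X^l}\simeq\sum_{|\gamma|\le l}\|\p_zZ^\gamma f\|$.

\begin{lemma}\label{calc}
\begin{enumerate}
\item If $|\beta|\le n$, $|\gamma|\le l$ and $|\beta|+|\gamma|\le n+l-2$, then
$\|Z^\beta f\,Z^\gamma f'\|\lesssim\|f\|_{\M^n}\|f'\|_{X^l}$. The same holds with
$\M^0,\M^l$ in place of $L^2,X^l$, and for functions on $\p S$. Hence for $l\ge2$,
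$\M^l$ is an algebra, stable under smooth functions, which multiplies $X^l$. For
$l\ge3$ and $|\alpha|\le l$,
$\|[Z^\alpha,f]f'\|\lesssim\|f\|_{\M^l}\|f'\|_{X^{l-1}}$.
\item If $|\beta|,|\gamma|\le m-1$ and $|\beta|+|\gamma|\le m$, then
$\|Z^\beta f\,Z^\gamma f'\|\lesssim\|f\|_{\X}\|f'\|_{\X}$.
\item $\|f\|_{Y^l}\lesssim\|f\|_{\M^{l+2}}$, and
$\|f\|_{\M^{l+1}}+\|f\|_{Y^l}\lesssim\|f\|_{X^{l+1}}+\|\nabla f\|_{X^{l+1}}$.
\item The map $f\mapsto\int_0^1f(t,y,sz)\,ds$ is bounded on $X^l$, $Y^l$ and
$\M^l$.
\item $\|\jy^s\p_zf\|^2\lesssim\|\jy^{2s}f\|\,\|\p_{zz}f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $H^2\cdot L^2\subset L^2$ and $H^1\cdot H^1\subset L^2$ in $\R^2$ for
each $z$. In (2), one factor has order at most $k$. For (3), integrate
$|\hat f(\xi,z)|^2\le2\|\hat f\|_{L^2_z}\|\p_z\hat f\|_{L^2_z}$ against $1$ or
$\langle\xi\rangle^3$, and use $H^{3/2}(\R^2)\subset L^\infty$. For (4), replace
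$Z_3^i$ by $\zeta^i\p_z^i$, which gives equivalent norms. Then use
$s|\zeta(z)|\le|\zeta(sz)|$ and $\int_0^1s^{-1/2}ds<\infty$. Finally, (5) is the
Hardy--Littlewood inequality $\|f'\|^2\le2\|f\|\|f''\|$ in $L^2(-\infty,0)$,
applied for each $\xi$.
\end{proof}

We also use Korn's inequality \cite[Proposition 2.9]{MR}: for $f\in H^1(S)^3$,
\begin{equation}\label{korn}
\|\nabla f\|^2\le c\Big(\int_S|S^\varphi f|^2dV+\|f\|^2\Big),
\end{equation}
where $c$ depends only on $\inf J$ and $\|\nabla\varphi\|_{W^{1,\infty}}$.

\medskip\noindent\textbf{Standing assumption.}
Until the end of Section 6, $(v,h)$ is an $H^\infty$ solution on $[0,T]$, with
$T\le1$, such that
\begin{equation}\label{boot}
J\ge\tfrac12,\qquad \E(0)\le R,\qquad \E_T\le K .
\end{equation}
Constants $C$ depend on $R$, and constants $\Lambda$ depend on $R$ and $K$. Both
may depend on $m,g,A,\chi$, but never on $\e$ or $T$. All errors will be bounded
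by $\Lambda\mu$, where
\[
\mu(t)=1+\sqrt\e\,\|\nabla v(t)\|_{X^m},\qquad \int_0^T\mu\,dt\le\Lambda\sqrt T .
\]
We take $T$ so small that $\Lambda\sqrt T\le1$ for each of the finitely many
$\Lambda$ that occur.

\begin{lemma}\label{bounds}
We have $D_t=\p_t+v_y\cdot\nabla_y+bZ_3$ with $b=V/\zeta$, and the following hold
with norms at most $\Lambda$:
\begin{gather*}
v,\ Z_iv,\ \nabla v\in\X,\qquad \nabla\varphi\in\M^m,\qquad
v,\ V,\ \p_t\eta,\ \nabla^2\eta\in\M^{m-1},\\
\nabla^3\eta\in\M^{m-2},\qquad b\in\X+\M^{m-1},\qquad D_tv\in X^{m-1}.
\end{gather*}
Moreover $\M^{m-1}\subset Y^k$, $D_t$ maps $\X$ to $X^{m-2}\cap Y^{k-1}$, and
\begin{equation}\label{low}
\|v\|_{X^{m-1}}+\|\nabla v\|_{X^{m-2}}+|h|_{X^{m-1,1}}
+\|\nabla\varphi\|_{\M^{m-1}}\le C .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\eta$ follow from $|\p_z^l\hat\eta|\lesssim|\xi|^l|\hat h|$. Those
on $v$ follow from Lemma \ref{calc}(3) and $k+1\le m-2$. By \eqref{kin},
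\begin{equation}\label{cont}
V^b=0,\qquad \p_z(JV)=-\nabla_y\cdot(Jv_y)-\p_tJ\in\X+\M^{m-1}.
\end{equation}
Thus $V/z\in\X+\M^{m-1}$ by Lemma \ref{calc}(4), and $b=V/z-V$. The claims on
$D_t$ follow from the product rules. Finally, $\p_t$ of each term in \eqref{low}
is bounded by $\Lambda$ in the same norm, so these terms are at most
$C+\Lambda T$.
\end{proof}

By \eqref{cont}, $\frac d{dt}\int_Sf\,dV=\int_SD_tf\,dV$. By \eqref{low}, the
constant in \eqref{korn} is at most $C$.

\section{Equations of the vorticity}

The vorticity $\omega=\nabla^\varphi\times v$ is bounded in $\X$ and satisfies
\begin{equation}\label{vort}
L\omega=\omega\cdot\nabla^\varphi v,\qquad L=D_t-\e\Delta^\varphi,\qquad
\Delta^\varphi=a\p_{zz}+\Delta_y+a'\cdot\nabla_y\p_z+a''\p_z .
\end{equation}
Here $a=|N|^2/J^2\ge1/C$, and $a,1/a,a',a''$ are bounded by $\Lambda$ in
$\M^{m-1}$.

\begin{lemma}\label{alg}
In $S$,
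\begin{equation}\label{dz}
|N|^2J^{-1}\p_zv=\omega\times N-(\nabla_y\times v)\times N-(\nabla_y\cdot v)N .
\end{equation}
On $\p S$, with $\tau_i=e_i+\p_ih\,e_3$ for $i=1,2$,
\begin{equation}\label{bv}
(\omega\times N)\cdot\tau_i=-2N\cdot\p_iv=-2(\p_t+v_y\cdot\nabla_y)\p_ih .
\end{equation}
Consequently $\omega^b=B\nabla_yv^b$ and
$|(\omega\times N)^b|_{X^{m-1,0}}+|\omega^b|_{X^{m-2,0}}\le\Lambda$.
\end{lemma}

\begin{proof}
Put $d=\p_zv/J$. Then $\omega=\nabla_y\times v+N\times d$ and
$N\cdot d=-\nabla_y\cdot v$. Insert these in
$|N|^2d=(N\times d)\times N+(N\cdot d)N$ to get \eqref{dz}.

Next, $\tau_i\cdot\nabla^\varphi=\p_i$ on $\p S$, so
$(\omega\times N)\cdot\tau_i=2\tau_i\cdot(S^\varphi v)N-2N\cdot\p_iv$. The first
term vanishes by the stress condition. Differentiating $\p_th=v\cdot N$ gives the
second equality in \eqref{bv}.

The first equality in \eqref{bv} and $\omega\cdot N=(\nabla_y\times v)\cdot N$
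give $\omega^b=B\nabla_yv^b$. The second gives the bound on $(\omega\times N)^b$,
because $\p_t\nabla h$, $\nabla^2h$ and $v^b$ are bounded in the algebra
$X^{m-1,0}$.
\end{proof}

\begin{lemma}\label{second}
We have
\begin{gather}
\e\big(\|\nabla\omega\|_{X^{m-2}}+\|\nabla^2\omega\|_{X^{m-2}}
+\|\nabla\omega\|_{Y^k}+\|\nabla^2\omega\|_{Y^{k-1}}\big)\le\Lambda\mu,
\label{d2w}\\
\e\|\nabla^2v\|_{X^{m-2}}^2\le\Lambda\mu .\label{d2v}
\end{gather}
\end{lemma}

\begin{proof}
Let $x=\|\p_{zz}\omega\|_{X^{m-2}}$, $p_s=\|\jy^s\p_z\omega\|_{X^{m-2}}$ and
$n=\|\omega\|_{X^m}$, and note that $\e n\le\Lambda\mu$. Lemma \ref{calc}(5),
applied to $Z^\gamma\omega$ with $|\gamma|\le m-2$, gives
\[
p_1^2\lesssim n(x+p_0),\qquad p_0^2\le\Lambda(x+p_0).
\]
As $p_0\le p_1$, we get $p_1\lesssim\sqrt{nx}+n$. Now solve \eqref{vort} for
$\e\p_{zz}\omega$. Since $D_t\omega$ and $\omega\cdot\nabla^\varphi v$ are bounded
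in $X^{m-2}$,
\[
\e x\le\Lambda(1+\e n+\e p_1)\le\tfrac12\e x+\Lambda(1+\e n).
\]
This proves the two $X^{m-2}$ bounds in \eqref{d2w}. The $Y^k$ bound follows from
Lemma \ref{calc}(3). It controls every second derivative in $Y^{k-1}$ except
$\p_{zz}\omega$, for which we use \eqref{vort} again. Finally
$\e p_0^2\le\Lambda\mu$, and $\|\nabla^2v\|_{X^{m-2}}\le\Lambda(1+p_0)$ by
\eqref{dz}.
\end{proof}

\begin{lemma}\label{source}
$\|LZ^\beta\omega\|\le\Lambda\mu$ for $|\beta|\le m-1$, and
$\|LZ^\beta\omega\|_{L^\infty}\le\Lambda\mu$ for $|\beta|\le k$.
\end{lemma}

\begin{proof}
Write
\[
LZ^\beta\omega=Z^\beta(\omega\cdot\nabla^\varphi v)
-[Z^\beta,v_y]\cdot\nabla_y\omega-[Z^\beta,b]Z_3\omega
+\e[Z^\beta,\Delta^\varphi]\omega .
\]
The first three terms are products of two co-normal derivatives of elements of
$\X+\M^{m-1}$ and of $\X$. Each factor has order at most $|\beta|$, and the total
order is at most $|\beta|+1$. By Lemma \ref{calc}(1)--(2) they are bounded by
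$\Lambda$ in the required norms.

The last term is a sum of terms $\e c(z)Z^\gamma\tilde a\,Z^{\gamma'}\nabla^j\omega$,
where $\tilde a$ is a coefficient of $\Delta^\varphi$, $j\in\{1,2\}$,
$|\gamma'|<|\beta|$ and $|\gamma|+|\gamma'|\le|\beta|$. These are bounded by
$\Lambda\mu$, by Lemma \ref{calc}(1) and \eqref{d2w}.
\end{proof}

\section{Energy estimates}

\begin{proposition}\label{tan}
For every tangential derivative $\p^\alpha$ with $|\alpha|=m$,
\[
\sup_{[0,T]}\big(\|\p^\alpha v\|^2+|\p^\alpha h|_1^2\big)
+\e\int_0^T\|\nabla\p^\alpha v\|^2dt\le C .
\]
\end{proposition}

\begin{proof}
We write $O(\Lambda)$ for a number, or a function in $L^2$, of size at most
$\Lambda$.

\smallskip\noindent\textbf{1) The test field.}
Let $\theta=\p^\alpha\eta$, so that $\theta^b=\p^\alpha h$ and
$\theta,\nabla\theta$ are bounded in $\M^0$. Define
\begin{equation}\label{test}
\Psi=\p^\alpha(Pv)+\big(-\p_z(\theta v_y),\ \nabla_y\cdot(\theta v_y)\big).
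\end{equation}
Both summands are divergence free, so $\Psi\in\V$. By \eqref{kin},
\begin{equation}\label{trace}
\Psi_3=\p_t\theta+\nabla_y\cdot(\theta v_y)\qquad\text{on }\p S .
\end{equation}
We have $(\p^\alpha P)v=(\p_z\theta\,v_y,-\nabla_y\theta\cdot v_y)$ and
$J^{-1}P\p_zv=(\p_zv_y,-\nabla_y\cdot v_y)$. Hence
\begin{equation}\label{W}
W:=P^{-1}\Psi=\p^\alpha v-\theta J^{-1}\p_zv+P^{-1}r,\qquad
r=\sum_{0<\beta<\alpha}\binom\alpha\beta\p^\beta P\,\p^{\alpha-\beta}v .
\end{equation}
Every factor in $r$ has order at most $m-1$. So Lemma \ref{calc}(1) and
\eqref{low} give $\|r\|\le C$ and $\|\p_tr\|+\|\nabla r\|\le\Lambda$. Together
with \eqref{d2v}, this yields
\begin{equation}\label{Wv}
\|W-\p^\alpha v\|\le C(1+|\theta^b|_0),\qquad
\e\|\nabla(W-\p^\alpha v)\|^2+\e\|\Psi\|_{H^1}\le\Lambda\mu .
\end{equation}

Identity \eqref{weak} holds for all $t$, and $\V$ is invariant under horizontal
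translations. It therefore remains true when $\p^\alpha$ is applied to the
coefficients of the test function. We do this, and then insert \eqref{test}.

\smallskip\noindent\textbf{2) The inertial term.}
Since $Q\in\M^m$ and $D_tv\in X^{m-1}$, we have $[\p^\alpha,Q]D_tv=O(\Lambda)$.
In $[\p^\alpha,D_t]v$, Lemma \ref{calc} bounds every term except
$\p^\alpha V\,\p_zv$. Here
\[
\p^\alpha V=-J^{-1}\p_t\theta-[\p^\alpha,J^{-1}]\p_t\eta
+\p^\alpha(J^{-1}v\cdot N).
\]
The last two terms are bounded in $\M^0$ and $L^2$ respectively, and
$\p_zv\in X^2\cap L^\infty$. Thus
\[
\p^\alpha D_tv=D_t\p^\alpha v-\p_t\theta\,J^{-1}\p_zv+O(\Lambda).
\]
On the other hand $D_t(P^{-1}r)=O(\Lambda)$. Also
$D_t(\theta J^{-1}\p_zv)=\p_t\theta\,J^{-1}\p_zv+O(\Lambda)$, because
$D_t(J^{-1}\p_zv)$ is bounded in $X^{m-2}$. So $\p^\alpha D_tv=D_tW+O(\Lambda)$,
and
\[
\int_S\p^\alpha(QD_tv)\cdot\Psi=\frac12\frac d{dt}\int_S|W|^2dV+O(\Lambda).
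\]

\noindent\textbf{3) The viscous term.}
When all derivatives in \eqref{B} fall on $\nabla v$ we obtain, by \eqref{Wv},
\[
2\e\int_SS^\varphi\p^\alpha v:S^\varphi W\,dV
\ge\e\int_S|S^\varphi\p^\alpha v|^2dV-\Lambda\mu .
\]
By Lemma \ref{calc}(1), the other terms are at most $\e\Lambda\|\Psi\|_{H^1}$,
except possibly the one containing $\nabla^2\theta$. For that one we use
$H^2\cdot H^1\subset H^1$ in $\R^2$:
\begin{equation}\label{Hm1}
\Big|\int_SB_1\nabla^2\theta\,\nabla v\cdot\Psi\Big|
\lesssim\sup_z|\nabla^2\theta|_{-1}\,\|B_1\nabla v\|_{X^2}\|\Psi\|_{H^1}
\le\Lambda|\theta^b|_1\|\Psi\|_{H^1}.
\end{equation}
All these terms are therefore bounded by $\Lambda\mu$.

\smallskip\noindent\textbf{4) The surface terms.}
We work on $\p S$, where $D_t=\p_t+v_y\cdot\nabla_y$. The matrix
$\Gamma=F'(\nabla h)$ is symmetric, and $\Gamma\ge(1+|\nabla h|^2)^{-3/2}\ge1/C$.
Write
\[
G:=\p^\alpha F(\nabla h)=\Gamma\nabla\theta+r'.
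\]
Like $r$, the remainder $r'$ is a sum of products of derivatives of order at most
$m-1$, here of $\Gamma$ and $\nabla h$, with total order $m$. Hence
$|r'|_0\le C$ and $D_tr'=O(\Lambda)$. By \eqref{trace} and $v\in Y^2$,
\[
\nabla_y\Psi_3=D_t\nabla\theta+O(\Lambda)=\Gamma^{-1}D_tG+O(\Lambda).
\]
Integrating the transport terms by parts, we get
\[
\int_{\p S}\big(g\theta\Psi_3+G\cdot\nabla_y\Psi_3\big)
=\frac12\frac d{dt}\int_{\p S}\big(g\theta^2+\Gamma^{-1}G\cdot G\big)+O(\Lambda).
\]

\noindent\textbf{5) Conclusion.}
Adding the three contributions gives
\[
\frac d{dt}\Big[\int_S|W|^2dV+\int_{\p S}\big(g\theta^2+\Gamma^{-1}G\cdot G\big)\Big]
+2\e\int_S|S^\varphi\p^\alpha v|^2dV\le\Lambda\mu .
\]
The bracket is at most $C$ at $t=0$, and hence on $[0,T]$. This bounds
$|\theta^b|_1$, and then $\|\p^\alpha v\|$ by \eqref{Wv}. Korn's inequality bounds
the dissipation.
\end{proof}

\section{Normal derivative estimate}

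The following lemma replaces the $L^4_t$ estimate of \cite{MR}. It involves no
derivative of the boundary data.

\begin{lemma}\label{heat}
Let $\rho$ be smooth, with $L\rho=f+\e\sum_j\p_j^\varphi f_j$. Assume that
$\|\rho\|+|\rho^b|_0+\sum_j\|f_j\|\le\Lambda$ and $\|f\|\le\Lambda\mu$ on $[0,T]$.
Then, for $t\le T$,
\[
\|\rho(t)\|^2+\e\int_0^t\|Z_3\rho\|^2ds\le C\|\rho(0)\|^2+\Lambda\sqrt T .
\]
\end{lemma}

\begin{proof}
Let $a_0=\min(\frac14,\inf a)$. Fix $t$, and for $s<t$ put
\[
w(s,z)=\erf\Big(\frac{-z}{\sqrt{4a_0\e(t-s)}}\Big).
\]
Then $\p_sw+a_0\e\p_{zz}w=0$, $\p_{zz}w\le0$ and $w^b=0$. Also $w\to1$ in $S$ as
$s\to t$, and
\[
\zeta^2\lesssim w\le1,\qquad |Z_3w|\le1,\qquad \e|\p_zw|\le C(t-s)^{-1/2}.
\]
In particular
\[
D_tw+\e\Delta^\varphi w=\e(a-a_0)\p_{zz}w+bZ_3w+\e a''\p_zw
\le\Lambda(t-s)^{-1/2}.
\]
Multiply the equation by $2w\rho$. Since $w^b=0$, Green's formula gives
\begin{multline*}
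\frac d{ds}\int_Sw|\rho|^2dV+2\e\int_Sw|\nabla^\varphi\rho|^2dV
=\int_S(D_tw+\e\Delta^\varphi w)|\rho|^2dV-\e\int_{\p S}Ja\,\p_zw\,|\rho|^2\\
+2\int_Sw\rho\cdot f\,dV-2\e\sum_j\int_Sf_j\cdot\p_j^\varphi(w\rho)\,dV .
\end{multline*}
The right side is at most
$\e\int_Sw|\nabla^\varphi\rho|^2dV+\Lambda\mu+\Lambda(t-s)^{-1/2}$. Integrate over
$0<s<t$, and use $|Z_3\rho|^2\le Cw|\nabla^\varphi\rho|^2$.
\end{proof}

\begin{proposition}\label{normal}
$\displaystyle\sup_{[0,T]}\big(\|v\|_{X^m}^2+\|\p_zv\|_{X^{m-1}}^2\big)
+\e\int_0^T\big(\|\nabla v\|_{X^m}^2+\|\nabla\p_zv\|_{X^{m-2}}^2\big)dt\le C$.
\end{proposition}

\begin{proof}
For $|\beta|=m-1$ let $\rho_\beta=Z^\beta\omega\times N$. Then
\[
L\rho_\beta=LZ^\beta\omega\times N+Z^\beta\omega\times(D_tN+\e\Delta^\varphi N)
-2\e\sum_j\p_j^\varphi\big(Z^\beta\omega\times\p_j^\varphi N\big).
\]
By Lemmas \ref{bounds} and \ref{source}, the right side has the form required in
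Lemma \ref{heat}. If $\beta_3>0$, then $\rho_\beta^b=0$. Otherwise $\rho_\beta^b$
equals $\p^\beta(\omega\times N)^b$ plus terms with at most $m-2$ derivatives on
$\omega^b$, so $|\rho_\beta^b|_0\le\Lambda$ by Lemma \ref{alg}. Hence
\begin{equation}\label{rho}
\sup_{[0,T]}\|\rho_\beta\|^2+\e\int_0^T\|Z_3\rho_\beta\|^2dt\le C .
\end{equation}

It remains to return to $v$. Let $|\gamma|=l\in\{m-1,m\}$, and put
$\lambda_{m-1}=C$, $\lambda_m=\Lambda$. Apply $Z^\gamma$ to \eqref{dz}. The
commutators involve only $\|\nabla\varphi\|_{\M^l}$ and $\|\nabla v\|_{X^{l-1}}$,
so
\begin{equation}\label{i1}
\|Z^\gamma\p_zv\|\le C\big(\|Z^\gamma\omega\times N\|+\|Z^\gamma\nabla_yv\|\big)
+\lambda_l .
\end{equation}
If $\gamma_3\ge1$ and $i=1,2$, then
$Z^\gamma\p_iv=Z^{\gamma-e_3+e_i}(\zeta\p_zv)$. Therefore
\begin{equation}\label{i2}
\|Z^\gamma\p_iv\|\le\|Z^{\gamma-e_3+e_i}\p_zv\|+\lambda_l .
\end{equation}
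For $l=m$ and $\gamma_3\ge1$ we also have
$Z^\gamma\omega\times N=Z_3\rho_{\gamma-e_3}+O(\Lambda)$. Induction on $\gamma_3$
in \eqref{i1}--\eqref{i2} now gives, with sums over $|\alpha|=m$ and
$|\beta|=m-1$,
\begin{align*}
\|\nabla v\|_{X^{m-1}}&\le C\Big(1+\sum\|\p^\alpha v\|+\sum\|\rho_\beta\|\Big),\\
\|\nabla v\|_{X^m}&\le\Lambda+C\Big(\sum\|\nabla\p^\alpha v\|
+\sum\|Z_3\rho_\beta\|\Big).
\end{align*}
Proposition \ref{tan} and \eqref{rho} bound the first line, and $\e\int_0^T$ of the
square of the second. The derivatives in $\|v\|_{X^m}$ that contain $Z_3$ are
controlled by $\|\p_zv\|_{X^{m-1}}$. The last term of the statement is at most
$\Lambda\sqrt T$ by \eqref{d2v}.
\end{proof}

\section{$L^\infty$ type estimate}

\begin{proposition}\label{sup}
$\sup_{[0,T]}\|\p_zv\|_{Y^k}\le C$.
\end{proposition}

\begin{proof}
Proposition \ref{normal} and Lemma \ref{calc}(3) give $\|v\|_{Y^{k+1}}\le C$, and
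\eqref{low} gives $\|\nabla\varphi\|_{Y^k}\le C$. Let $|\beta|\le k$. Since
$\omega^b=B\nabla_yv^b$, we have $|Z^\beta\omega|\le C$ on $\p S$. The same bound
holds at $t=0$. The maximum principle for $L$ and Lemma \ref{source} give
\[
\|Z^\beta\omega(t)\|_{L^\infty}\le C+\Lambda\int_0^T\mu\,dt\le C .
\]
We conclude by \eqref{dz}.
\end{proof}

\section{Uniform regularity and local existence}

Propositions \ref{tan}, \ref{normal} and \ref{sup} provide $C_*(R)$ and
$T_*(R,K)>0$ such that
\begin{equation}\label{apriori}
\text{\eqref{boot} and }T\le T_*(R,K)\quad\Longrightarrow\quad\E_T\le C_*(R).
\end{equation}
The next statement, in which everything may depend on $\e$, is proved in the
appendix.

\begin{proposition}\label{fixed}
Fix $\e>0$ and a datum as in Theorem \ref{main}.
\begin{enumerate}
\item On some interval $[0,T_1)$ there is a solution with this datum which is
$H^\infty$ for $t>0$, and for which $\E_T$ is finite and $\E$ is continuous on
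each $[0,T]\subset[0,T_1)$.
\item If $T_1<\infty$, and $\E$ and $1/J$ are bounded on $[0,T_1)$, then the
solution extends beyond $T_1$ with the same properties.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of existence in Theorem \ref{main}]
Extend this solution to a maximal interval $[0,T_1)$. Let $K=2C_*(2R)+2R$, and let
$T_*=T_*(2R,K)$. Since $|\p_tJ|\le\Lambda$ under \eqref{boot}, we may decrease
$T_*$ so that \eqref{boot} and $T\le T_*$ imply $J\ge\frac34$.

Suppose that $T<T_1$, $T\le T_*$, $\E_T\le K$ and $J\ge\frac12$ on $[0,T]$. Apply
\eqref{apriori} on $[t_0,T]$, where $t_0>0$ is so small that $\E(t_0)\le2R$, and
let $t_0\to0$. We obtain $\E_T\le C_*(2R)\le K/2$ and $J\ge\frac34$. By continuity
these bounds hold for all $T<\min(T_1,T_*)$. Proposition \ref{fixed}(2) then shows
that $T_1>T_*$.
\end{proof}

We now justify Remark \ref{rem}.

\begin{proposition}\label{false}
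There are smooth compactly supported data, with zero tangential stress and
satisfying \eqref{printed} uniformly in $\e$, for which no solution has
$\mathcal N_m(T)<\infty$, whatever $\e>0$ and $T>0$.
\end{proposition}

\begin{proof}
Take $A=1$, $h_0=0$ and $v_0=\sigma(z)\nabla^\perp f(y)$. Here
$\nabla^\perp=(-\p_2,\p_1,0)$, $0\ne f\in C_c^\infty$, and $\sigma\in C_c^\infty$
equals $z^3$ near $0$. Then $v_0$, $\nabla v_0$ and $\p_th(0)$ vanish on $\p S$.

If $\mathcal N_m(T)<\infty$, then $\omega\in C^1([0,T];H^1(S))$, so we may
differentiate \eqref{bv} at $t=0$. This gives
$\p_t\omega\times e_3=-2\nabla_y\p_t^2h$ on $\p S$. But \eqref{vort} at $t=0$ gives
$\p_t\omega\times e_3=\e\Delta(\sigma'\nabla^\perp f)=6\e\nabla^\perp f$ on
$\p S$. Taking the horizontal curl, we find $\Delta f=0$, a contradiction.
\end{proof}

\section{Uniqueness}

The test field \eqref{test} also works for differences. The next proposition gives
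the uniqueness in both theorems.

\begin{proposition}\label{stab}
Let $(v,h)$ and $(\bar v,\bar h)$ be solutions with viscosities
$0\le\e\le\bar\e\le1$, both with $\mathcal N_m(T)\le K$ and $J\ge1/K$. Put
$d^2=\|v-\bar v\|^2+|h-\bar h|_1^2$. Then
\[
\sup_{[0,T]}d^2\le\Lambda\big(d(0)^2+\sqrt{\bar\e-\e}\,\big),
\]
where $\Lambda$ depends on $K$ and $T$ but not on the viscosities.
\end{proposition}

\begin{proof}
The $\Lambda$-bounds of Lemma \ref{bounds} hold for both solutions, with $m-1$ in
place of $m$. Let $\theta=\eta-\bar\eta$ and $\nu=\|\nabla^2\bar v\|_{X^2}$, so that
$\bar\e\int_0^T\nu^2\le\Lambda$. Test the difference of the two identities
\eqref{weak} with
\[
\Psi=Pv-\bar P\bar v+\big(-\p_z(\theta\bar v_y),\nabla_y\cdot(\theta\bar v_y)\big).
\]
If $\bar\e=0$ this is allowed because \eqref{weak} extends to $\Psi\in\mathcal H$
by density. As in Section 4,
\[
W:=P^{-1}\Psi=v-\bar v-\theta f,\qquad f=\bar J^{-1}P^{-1}\bar P\p_z\bar v,\qquad
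\Psi_3^b=\p_t\theta+\nabla_y\cdot(\theta\bar v_y).
\]

For the inertial term, $V-\bar V=-J^{-1}\p_t\theta$ up to an error of size
$\Lambda d$ in $L^2+\M^0$. Moreover $\|f-J^{-1}\p_z\bar v\|\le\Lambda d$, while
$\p_t\theta$ is bounded in $L^\infty$ and $D_tf$ in $X^2$. Hence
$QD_tv-\bar Q\bar D_t\bar v=QD_tW+O(\Lambda d)$.

For the surface terms, $F(\nabla h)-F(\nabla\bar h)=\bar\Gamma\nabla\theta$, where
$\bar\Gamma=\int_0^1F'(\nabla\bar h+s\nabla\theta)\,ds$ is symmetric, positive and
Lipschitz in $(t,y)$. These terms therefore equal
$\frac12\frac d{dt}\int_{\p S}(g\theta^2+\bar\Gamma\nabla\theta\cdot\nabla\theta)
+O(\Lambda d^2)$.

For the viscous terms, $\|\nabla(\theta f)\|\le\Lambda(1+\nu)d$. By \eqref{Hm1},
\eqref{korn} and Young's inequality,
\[
2\e\big(\B(v,\Psi)-\bar\B(\bar v,\Psi)\big)
\ge2\e\int_S|S^\varphi W|^2dV-\e\Lambda(1+\nu)d\,\|W\|_{H^1}
\ge-\Lambda(1+\bar\e\nu^2)d^2 .
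\]
The remaining term $2(\bar\e-\e)\bar\B(\bar v,\Psi)$ is bounded by
$\Lambda(\bar\e-\e)(1+\nu)\le\Lambda\sqrt{\bar\e-\e}\,(1+\bar\e\nu^2)$.

The energy $\int_S|W|^2dV+\int_{\p S}(g\theta^2+\bar\Gamma\nabla\theta\cdot\nabla\theta)$
is equivalent to $d^2$, and Gronwall's lemma finishes the proof.
\end{proof}

\section{Inviscid limit}

\begin{proof}[Proof of Theorem \ref{limit}]
By Proposition \ref{stab}, $(v^\e,h^\e)$ is a Cauchy family in
$C([0,T];L^2\times H^1)$. It is bounded in $W^{1,\infty}\times H^{m+1}$, so by
interpolation it converges in $L^\infty\times H^m$. The limit satisfies
$\sup\E\le C$ by weak lower semicontinuity. The coefficients of $QD_t$ converge
uniformly, $\p_tv^\e$ and $\nabla v^\e$ converge weakly, and
$\e\B(v^\e,\Psi)\to0$. Hence the limit satisfies \eqref{kin}--\eqref{weak} with
$\e=0$.
\end{proof}

\appendix
\section{The problem with fixed viscosity}

We prove Proposition \ref{fixed} by the inverse function theorem. Constants now
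depend on $\e$. The unknown is $x=(U,h)$, with $U=Pv$. Let
\[
\mathbb V=\V\times H^{3/2},\qquad \mathbb H=\mathcal H\times H^1,\qquad
\mathbb V'=\V'\times H^{1/2}.
\]
On an interval $I=(t_0,t_1)$, let $\mathbb X_n$ and $\mathbb Y_n$ consist of the
functions whose derivatives $\p^\alpha$, $|\alpha|\le n$, lie in
$L^2(I;\mathbb V)\cap H^1(I;\mathbb V')$ and in $L^2(I;\mathbb V')$ respectively.
Recall that $\mathbb X_0\subset C(\bar I;\mathbb H)$. The subspaces
$\mathbb X_n^0$, $\mathbb Y_n^0$ are defined by the vanishing at $t_0$ of the time
derivatives up to order $n$ and $n-1$ respectively. Let $\F(x)$ be the pair formed
by the left side of \eqref{weak} and by $\p_th-U_3^b$. We take $n\ge5$.

\smallskip\noindent\textbf{Step 1. $\F$ is smooth from
$\{x\in\mathbb X_n:\inf J>0\}$ to $\mathbb Y_n$.}
Let $\mathcal A^n=H^n(I\times\R^2)$, a Banach algebra. The functions $f$ with
$f,\nabla f\in L^2_z\mathcal A^n$ form an algebra contained in
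$L^\infty_z\mathcal A^n$. It contains $U$ and $\nabla\eta$, and hence $v$. Also
$\p_t\eta\in L^\infty_z\mathcal A^n$ and $\p_t\nabla\eta\in L^2_z\mathcal A^n$.
Therefore
\[
QD_tv=\mathsf M\p_tU+\mathsf n,\qquad \mathsf M=JP^{-T}P^{-1},\qquad
\mathsf n\in L^2_z\mathcal A^n .
\]
In \eqref{B}, the coefficient of $\nabla\Psi$ lies in $L^2_z\mathcal A^n$. That of
$\Psi$ lies in $L^1_z\mathcal A^n$, which suffices because
$\V\subset L^\infty_zL^2_y$. The function $F(\nabla h)$ is the trace of an element
of the algebra, so its derivatives $\p^\alpha$ lie in $L^2H^{1/2}$.

Finally, $[\p^\alpha,\mathsf M]\p_tU\in L^2$, and $\mathsf M$ acts on $\V'$ as
follows. Let $\mathbb P$ be the orthogonal projection onto $\mathcal H$; its kernel
consists of the fields $\nabla p\in L^2$ with $p^b=0$. The matrix $\mathsf M$ is
symmetric, positive and Lipschitz. By $H^2$ regularity for the Dirichlet problems
for $\Delta$ and $\dv(\mathsf M^{-1}\nabla\,\cdot)$, $\mathbb P\mathsf M$ is an
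automorphism of $\V$. By transposition it is one of $\V'$.

\smallskip\noindent\textbf{Step 2. $\F'(x):\mathbb X_n^0\to\mathbb Y_n^0$ is an
isomorphism.}
Let $\F'(x)\dot x=(f_1,f_2)=f$, with $\dot x=(\dot U,\dot h)\in\mathbb X_0^0$, and
let $\theta$ be the extension of $\dot h$. Choose a smooth compactly supported
$\tilde v$ with $\|v-\tilde v\|_{L^\infty}\le\delta$. As in \eqref{test}, set
\[
\Psi=\dot U+\big(-\p_z(\theta\tilde v_y),\nabla_y\cdot(\theta\tilde v_y)\big),
\qquad X=(\Psi,\dot h).
\]
The variation of $v$ is then $P^{-1}\Psi+e$, where $e$ is linear in
$(v-\tilde v)\nabla\theta$ and $\theta\nabla\tilde v$. Thus
$\|e\|_{H^1}\le C\delta|\dot h|_{3/2}+C_\delta|\dot h|_1$. The system reads
\begin{gather*}
\p_t\dot h+\nabla\cdot(\dot h\,\tilde v_y^b)=\Psi_3^b+f_2,\\
\langle\mathsf M\p_t\Psi,\Xi\rangle+2\e\B(P^{-1}\Psi,\Xi)
+\int_{\p S}\big(g\dot h\,\Xi_3+\Gamma\nabla\dot h\cdot\nabla_y\Xi_3\big)
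=\langle f_1,\Xi\rangle+\ell(\Xi)\qquad(\Xi\in\V),
\end{gather*}
with
\[
|\ell(\Xi)|\le\big(C\delta|\dot h|_{3/2}+C_\delta|\dot h|_1\big)\|\Xi\|_{H^1}
+C_\delta\big(\|X\|_{\mathbb V}+|f_2|_{1/2}\big)\|\Xi\| .
\]
The first part of this bound comes from $\B(e,\Xi)$ and from the variation of the
coefficients of $\B$; see \eqref{Hm1}. The second comes from
$\mathsf M\p_t(\dot U-\Psi)$ and from the variation of $\mathsf M$ and $\mathsf n$.
These are bounded in $L^2$ by $C_\delta(\|X\|_{\mathbb V}+|\p_t\dot h|_{1/2})$, and
$\p_t\dot h$ is given by the first equation.

Take $\Xi=\Psi+\kappa H\dot h$, where $H\dot h=\nabla e^{z|\nabla_y|}\dot h\in\V$
and $\kappa>0$ is small. We have $\|H\dot h\|\lesssim|\dot h|_{1/2}$,
$\|H\dot h\|_{H^1}\lesssim|\dot h|_{3/2}$ and $(H\dot h)_3^b=|\nabla_y|\dot h$.
Since $[|\nabla_y|^{1/2},\Gamma]$ is bounded on $L^2$,
\[
\int_{\p S}\Gamma\nabla\dot h\cdot\nabla|\nabla_y|\dot h
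\ge c|\dot h|_{3/2}^2-C|\dot h|_1^2 .
\]
Use Korn's inequality, integrate $\langle\mathsf M\p_t\Psi,H\dot h\rangle$ by parts
in time, and replace $\Psi_3^b$ by means of the first equation. Choosing first
$\kappa$ and then $\delta$ small, we get
\begin{gather*}
\mathsf e'+c\|X\|_{\mathbb V}^2\le C\big(\mathsf e+\|f\|_{\mathbb V'}^2\big),\\
\mathsf e=\int_S\mathsf M\Psi\cdot(\Psi+2\kappa H\dot h)
+\int_{\p S}\big(g\dot h^2+\Gamma\nabla\dot h\cdot\nabla\dot h\big)
\simeq\|X\|_{\mathbb H}^2 .
\end{gather*}
The equations then bound $\p_tX$ in $L^2\mathbb V'$. Hence
$\|\dot x\|_{\mathbb X_0}\le C\|f\|_{\mathbb Y_0}$.

Now let $\dot x\in\mathbb X_n^0$, and apply this to $\p^\alpha\dot x$ for
$|\alpha|\le n$. By the product rules of Step 1, $[\p^\alpha,\F'(x)]$ is bounded
from $\mathbb X_{n-1}$ to $\mathbb Y_0$. Interpolating $\mathbb X_{n-1}$ between
$\mathbb X_0$ and $\mathbb X_n$, we obtain
$\|\dot x\|_{\mathbb X_n}\le C\|\F'(x)\dot x\|_{\mathbb Y_n}$.

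The same estimate holds for $\F'(sx)$, $0\le s\le1$. By the method of continuity it
suffices to show that $\F'(0)$ has dense range. This operator has constant
coefficients, so it commutes with $\p^\alpha$ and with horizontal frequency
cut-offs. For data of bounded horizontal frequency,
$\dot h=\int_{t_0}^t(\dot U_3^b+f_2)$ enters the Stokes equation for $\dot U$ as a
bounded Volterra term. We solve by iteration, using Lions's theorem that a
parabolic equation with a bounded coercive form on $\V$ is an isomorphism from
$\{U\in L^2\V\cap H^1\V':U(t_0)=0\}$ onto $L^2\V'$ \cite[Chapter 3]{LM}.

\smallskip\noindent\textbf{Step 3. Existence and continuation.}
Suppose that $x^a\in\mathbb X_n$ has $\inf J>0$ and $f=\F(x^a)\in\mathbb Y_n^0$.
Extend $f$ by zero to $t<t_0$. As $\tau\to0^+$, $f(\cdot-\tau)\to f$ in
$\mathbb Y_n^0$. By the inverse function theorem, for small $\tau$ there is
$x\in x^a+\mathbb X_n^0$ with $\F(x)=f(\cdot-\tau)$. This $x$ solves the equations
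on $(t_0,t_0+\tau)$.

For (1), take $n=m$, and let $x_j=(U_j,h_j)$ be the $j$th time derivative of
$(Pv,h)$ computed from the datum. By \eqref{hyp} and the product rules in $\R^2$,
we have $h_j\in H^{m-j+1}$, $U_m\in\mathcal H$, and $\jy^{m-j-1/2}U_j\in\V$ for
$j<m$. With $\sigma\in C_c^\infty(\R)$ equal to $1$ near $0$, put
\[
x^a=\sum_{j\le m}\frac{t^j}{j!}\,\sigma(t\jy)\,x_j ,
\]
except that in the term containing $U_m$ we replace $\jy$ by the self-adjoint
operator on $\mathcal H$ associated with the $H^1$ scalar product on $\V$. That
operator commutes with $\nabla_y$ and dominates $\jy^2$. By the spectral theorem
$x^a\in\mathbb X_m$, and $\inf J>0$ if $I$ is short. Compatibility says precisely
that $\F(x^a)\in\mathbb Y_m^0$.

For (2), the bound on $\E$ gives $x\in\mathbb X_{m-1}$ on $(0,T_1)$. Extend $x$
across $T_1$ by higher order reflection to obtain $x^a$, and apply the first
paragraph with $t_0=T_1$ and $n=m-1$.

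\smallskip\noindent\textbf{Step 4. Regularity.}
Let $x\in\mathbb X_n$ be a solution. Let $x^\tau$ be its translate by $\tau$ in
$y_1$, in $y_2$ or backward in $t$, and let $d_\tau=(x^\tau-x)/\tau$. On a slightly
shorter interval $\mathcal L_\tau d_\tau=0$, where
\[
\mathcal L_\tau=\int_0^1\F'(x+s(x^\tau-x))\,ds\longrightarrow\F'(x)
\quad\text{in norm as }\tau\to0 .
\]
Let $\psi(t)$ be smooth and vanish near the left endpoint. Then
$\mathcal L_\tau(\psi d_\tau)=[\mathcal L_\tau,\psi]d_\tau$. Only the time
derivatives in $\mathcal L_\tau$ contribute to the commutator, and $d_\tau$ is
bounded in $\mathbb Y_n$. By Step 1 the commutator is bounded in $\mathbb Y_n$, so
by Step 2 $\psi d_\tau$ is bounded in $\mathbb X_n$. Thus $x\in\mathbb X_{n+1}$ away
from $t_0$, and we may iterate.

Next we show that $x\in\mathbb X_n$ implies $\nabla v\in H^n(I\times S)$. We know
that $\omega\in L^2_z\mathcal A^n$. In the sense of distributions, \eqref{vort} has
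the form
\[
\p_{zz}(a\omega)=\p_zG_1+G_2,\qquad G_i\in L^2_z\mathcal A^{n-i},
\]
where we used $J\omega\cdot\nabla^\varphi v=\dv(P\omega\otimes v)$ and
\eqref{cont}. On a half-line, $\phi''=G_1'+G_2$ implies
$\|\phi'\|\lesssim\lambda\|\phi\|+\|G_1\|+\lambda^{-1}\|G_2\|$ for every
$\lambda>0$. Extend in $t$ and apply this to each Fourier mode in $(t,y)$. We get
$\p_z\omega\in L^2_z\mathcal A^{n-1}$, and the same for $\p_z\nabla v$ by
\eqref{dz}. Solving \eqref{vort} for $\p_{zz}\omega$ and differentiating in $z$
then gives successively $\p_z^l\omega,\ \p_z^l\nabla v\in L^2_z\mathcal A^{n-l}$
for $l\le n$.

Hence the solutions of Step 3 are $H^\infty$ for $t>0$. Up to $t=0$ we have
$\nabla v\in H^m(I\times S)$ and $\p^\alpha x\in C(\bar I;\mathbb H)$ for
$|\alpha|\le m$. Since $k\le m-3$, it follows that $\E_T$ is finite and $\E$ is
continuous. \qed

\begin{thebibliography}{99}
\bibitem{A} S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des
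syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial
Differential Equations 14 (1989), 173--230.
\bibitem{B} J. T. Beale, \emph{Large-time regularity of viscous surface waves},
Arch. Rational Mech. Anal. 84 (1984), 307--352.
\bibitem{EL} T. Elgindi and D. Lee, \emph{Uniform regularity for free-boundary
Navier--Stokes equations with surface tension}, arXiv:1403.0980.
\bibitem{GT} Y. Guo and I. Tice, \emph{Local well-posedness of the viscous surface
wave problem without surface tension}, Anal. PDE 6 (2013), 287--369.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value
problems and applications}, Vol. I, Springer, 1972.
\bibitem{LK} T. Lundgren and P. Koumoutsakos, \emph{On the generation of vorticity
at a free surface}, J. Fluid Mech. 382 (1999), 351--366.
\bibitem{MR} N. Masmoudi and F. Rousset, \emph{Uniform regularity and vanishing
viscosity limit for the free surface Navier--Stokes equations}, Arch. Ration.
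Mech. Anal. 223 (2017), 301--417; arXiv:1202.0657.
\bibitem{MSWZ} N. Masmoudi, C. Sun, C. Wang and Z. Zhang, \emph{Incompressible and
vanishing vertical viscosity limit for the compressible Navier--Stokes system with
Dirichlet boundary conditions}, arXiv:2501.05063.
\bibitem{MWX} Y. Mei, Y. Wang and Z. Xin, \emph{Uniform regularity for the free
surface compressible Navier--Stokes equations with or without surface tension},
arXiv:1504.01084.
\bibitem{TW} Z. Tan and Y. Wang, \emph{Zero surface tension limit of viscous
surface waves}, Comm. Math. Phys. 328 (2014), 733--807.
\bibitem{T} A. Tani, \emph{Small-time existence for the three-dimensional
Navier--Stokes equations for an incompressible fluid with a free surface}, Arch.
Rational Mech. Anal. 133 (1996), 299--331.
\bibitem{WX} Y. Wang and Z. Xin, \emph{Vanishing viscosity and surface tension
limits of incompressible viscous surface waves}, SIAM J. Math. Anal. 53 (2021),
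574--648; arXiv:1504.00152.
\bibitem{W} F. Wu, \emph{Regularity structure, vorticity layer and convergence
rates of inviscid limit of free surface Navier--Stokes equations with or without
surface tension}, arXiv:1608.07276.
\end{thebibliography}

\end{document}
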